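\documentclass[11pt, leqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ko}{\mathbf{k}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\va}{\varpi}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\s}{\mathsf{s}}
\newcommand{\w}{\mathsf{w}}
\newcommand{\Wf}{\mathsf{W}_0}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Aodd}{A^{(2)}_{2n-1}}
\newcommand{\Aev}{A^{(2)}_{2n}}
\newcommand{\Bn}{B^{(1)}_{n}}
\newcommand{\Dn}{D^{(2)}_{n+1}}

\title[Denominators of $R$-matrices by reduction to rank one]
{Denominators of normalized $R$-matrices of types
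$A_{2n-1}^{(2)}$, $A_{2n}^{(2)}$, $B_{n}^{(1)}$ and $D_{n+1}^{(2)}$
by reduction to rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Quantum affine algebra, normalized $R$-matrix, extremal vector}
\subjclass[2020]{17B37, 81R50, 16T25}

\begin{document}

\begin{abstract}
We give a short proof of Oh's formulas for the denominators of the normalized
$R$-matrices between fundamental representations of types $\Aodd$, $\Aev$, $\Bn$ and
$\Dn$. The proof follows the $R$-matrix along tensor products of extremal vectors.
Lusztig's braid operators reduce each step to a calculation with two-dimensional (in one
case three-dimensional) modules. This calculation bounds the denominator from above and
from below at once, and it detects the double poles in type $\Dn$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $V(\va_1),\dots,V(\va_n)$ be the fundamental representations of a quantum affine
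algebra $U_q'(\g)$. The normalized $R$-matrix, which exchanges the factors of
$V(\va_k)\otimes V(\va_l)_z$, is a rational function of $z$. The zeros of its denominator
$d_{k,l}(z)$ determine which tensor products of fundamental representations are reducible
\cite{AK,Kas02}. Their multiplicities define the quivers in the Schur--Weyl duality of
Kang, Kashiwara and Kim \cite{KKK1}.

After the work \cite{DO,AK,KKK2} on the types $A_n^{(1)}$, $C_n^{(1)}$ and $D_n^{(1)}$,
Oh settled the four remaining classical families. Put $t=2$ in type $\Dn$ and $t=1$
otherwise, and let
$$p^*=-q^{2n},\quad -q^{2n+1},\quad q^{2n-1},\quad (-1)^{n+1}q^{2n}$$
in types $\Aodd$, $\Aev$, $\Bn$, $\Dn$ respectively. In the last two types $V(\va_n)$ is
called the spin representation.

\begin{maintheorem}[\cite{Oh}]
If neither $V(\va_k)$ nor $V(\va_l)$ is a spin representation, then
$$d_{k,l}(z)=\prod_{s=1}^{\min(k,l)}\bigl(z^t-(-q^t)^{|k-l|+2s}\bigr)
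\bigl(z^t-(p^*)^t(-q^t)^{2s-k-l}\bigr).$$
For $k<n$,
$$d_{k,n}(z)=d_{n,k}(z)=\begin{cases}
\prod_{s=1}^{k}\bigl(z-(-1)^{n+k}q^{\,n-k+2s-1/2}\bigr)&\text{in type }\Bn,\\[.5ex]
\prod_{s=1}^{k}\bigl(z^2+(-q^2)^{n-k+2s}\bigr)&\text{in type }\Dn.
\end{cases}$$
\end{maintheorem}

We prove this theorem anew. The same argument gives the older formulas for two spin
representations \cite{Okado,KMN}, so all pairs $(k,l)$ are covered.

The proof in \cite{Oh} follows the method of \cite[Appendix A]{KKK2}. It starts from known
$R$-matrices for the vector representation, constructs Dorey morphisms type by type,
computes the scalar factors of the universal $R$-matrix as infinite products, and then
removes spurious zeros in a double induction. Later approaches to denominators rest on
larger theories. Fujita \cite{Fuj} treats the untwisted simply-laced types with graded
quiver varieties. Cao, Fujita and Murakami \cite{CFM} obtain pole orders for a class of
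modules containing all Kirillov--Reshetikhin modules from the monoidal categorification of
cluster algebras.

None of these tools is needed here. Let $u_\la$ be the dominant extremal vector of
$V(\va_k)$ and let $u_\nu$ run over the extremal vectors of $V(\va_l)$. We study two
quantities: the denominator of the vector $R(u_\la\otimes u_\nu)$, and the coefficient
$\gamma(\nu)$ of $u_\nu\otimes u_\la$ in it. Among the reflections $\s_1,\dots,\s_n$
applied to $\nu$, only $\s_k$ can change them. A calculation in rank one shows that $\s_k$
multiplies $\gamma(\nu)$ by an explicit fraction, and that the denominator of the vector
grows at most by the denominator of this fraction. The product of these denominators is an
upper bound for $d_{k,l}$. The functions $\gamma(\nu)$ have all the poles that this bound
allows, with their multiplicities.

Besides the existence and uniqueness of the fundamental representations and of $R$, we
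quote two general facts: Lusztig's formula for a braid operator on a tensor product, and
Kashiwara's convexity theorem for extremal vectors.

Several of the ideas have earlier sources. Passing along extremal vectors and reducing to
rank one is Chari's method for proving cyclicity \cite{Chari}. In untwisted types it yields
a finite set containing the zeros of $d_{k,l}$, and our upper bound is a form of it that
keeps track of multiplicities. Producing loop generators by braid operators is due to Beck
\cite{Beck}. The factorization of diagonal coefficients of $R$-matrices is familiar from
the theory of $q$-characters \cite{FM}, and \cite{CFM} bounds pole orders from below in
terms of $q$-characters. Relations among denominators, Baxter polynomials and extremal
weights appear in \cite{GW,FWW}. The contribution of this paper is to obtain both bounds
from one calculation with Chevalley generators, in twisted and untwisted types alike.

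Section 1 fixes the notation. Section 2 concerns braid operators on tensor products.
Section 3 contains the reduction to rank one, and Section 4 deduces the formulas. They are
collected in the appendix.

\section{Quantum affine algebras and normalized $R$-matrices}

\subsection{Roots and fundamental representations.}
Let $I=\{0,\dots,n\}$ and $I_0=I\setminus\{0\}$. Give $\R^n$ the form
$(\ep_i,\ep_j)=t\delta_{ij}$, and write $\nu=\sum\nu_j\ep_j$. The simple roots are
$\alpha_i=\ep_i-\ep_{i+1}$ for $1\le i<n$, together with $\alpha_0$ and $\alpha_n$ below.
The real roots are $\pm\ep_i\pm\ep_j+t\Z\delta$ for $i\ne j$, together with those in the
last column \cite[Proposition 6.3]{Kac}.
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{|l|c|c|l|}\hline
\g&\alpha_0&\alpha_n&\text{further real roots}\\ \hline
\Aodd\ (n\ge3)&\delta-\ep_1-\ep_2&2\ep_n&\pm2\ep_j+2\Z\delta\\
\Aev\ (n\ge1)&\frac12\delta-\ep_1&2\ep_n&\pm2\ep_j+2\Z\delta,\ \ \pm\ep_j+(\frac12+\Z)\delta\\
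\Bn\ (n\ge3)&\delta-\ep_1-\ep_2&\ep_n&\pm\ep_j+\Z\delta\\
\Dn\ (n\ge2)&\delta-\ep_1&\ep_n&\pm\ep_j+\Z\delta\\ \hline
\end{array}$$
For a real root $\beta$, let $\bar\beta\in\R^n$ be its classical part, and put
$$q_\beta=q^{(\bar\beta,\bar\beta)/2},\qquad
\langle\beta^\vee,\nu\rangle=2(\bar\beta,\nu)/(\bar\beta,\bar\beta).$$
We write $q_i=q_{\alpha_i}$, $h_i=\alpha_i^\vee$, $Q=q^t$ and $[a]_+=\max(a,0)$. The
simple reflections $\s_i$ ($i\in I$) act on classical weights through the group $\Wf$ of
signed permutations. We have $\va_k=\ep_1+\dots+\ep_k$, except for the spin weight
$\va_n=\frac12(\ep_1+\dots+\ep_n)$ in types $\Bn$ and $\Dn$.

Let $\ko$ be the algebraic closure of $\C(q)$ in $\bigcup_m\C((q^{1/m}))$. Let
$U=U_q'(\g)$ be the quantum affine algebra over $\ko$, with generators
$e_i,f_i,K_i^{\pm1}$ ($i\in I$) and coproduct
$$\Delta(e_i)=e_i\otimes K_i^{-1}+1\otimes e_i,\qquad
\Delta(f_i)=f_i\otimes1+K_i\otimes f_i,\qquad \Delta(K_i)=K_i\otimes K_i.$$
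All modules are integrable with weights in $\R^n$, and $K_i$ acts on the weight $\eta$ by
$q^{(\bar\alpha_i,\eta)}$.

A vector $u$ of weight $\eta$ is \emph{$i$-extremal} if $e_iu=0$ or $f_iu=0$. We then put
$S_iu=f_i^{(\langle h_i,\eta\rangle)}u$ or $S_iu=e_i^{(-\langle h_i,\eta\rangle)}u$
respectively. The vector is \emph{extremal} if all iterates $S_{i_1}\cdots S_{i_p}u$ are
defined. By the quantum Verma identities they then depend only on
$\s_{i_1}\cdots\s_{i_p}$; see \cite[\S8]{Kas94}.

\begin{theorem}[{\cite[assertion (a) of the introduction, and \S5]{Kas02}}]\label{thm:K}
If $u$ is an extremal vector of weight $\eta$, then the weights of $Uu$ lie in the convex
hull of $\Wf\eta$.
\end{theorem}

The \emph{fundamental representation} $V(\va_k)$ is the finite-dimensional simple module
characterized by the following properties \cite[\S1.3]{AK}, \cite[\S5]{Kas02}.
\begin{enumerate}
\item[(a)] Its weights lie in the convex hull of $\Wf\va_k$.
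\item[(b)] For $\mu\in\Wf\va_k$ the weight space is spanned by one vector $u_\mu$, and
$S_iu_\mu=u_{\s_i\mu}$ for all $i\in I$.
\end{enumerate}
By (a), every weight outside $\Wf\va_k$ is strictly shorter than $\va_k$, and all
coordinates of weights lie in $[-1,1]$.

\subsection{Normalized $R$-matrices.}
Let $\mathsf a_0$ be the coefficient of $\alpha_0$ in $\delta$. It is $2$ in type $\Aev$
and $1$ otherwise. Put $\cO=\ko[z^{\pm1/\mathsf a_0}]$. For a module $M$, let
$M_z=\cO\otimes M$, with the actions of $e_0$ and $f_0$ multiplied by $z^{1/\mathsf a_0}$
and $z^{-1/\mathsf a_0}$. Thus $z$ has weight $\delta$. In type $\Aev$ this is the
parameter in which the formulas of \cite{Oh} are written; if one multiplies $e_0$ by $z$
instead, $z$ must be replaced by $z^2$ in them.

From now on we fix $k,l\in I_0$ and write
$$V=V(\va_k),\qquad W=V(\va_l),\qquad \la=\va_k.$$
The \emph{normalized $R$-matrix} is the unique $\cO\otimes U$-linear map
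$$R\colon V\otimes W_z\longrightarrow \operatorname{Frac}(\cO)\otimes_\cO(W_z\otimes V)$$
with $R(u_{\va_k}\otimes u_{\va_l})=u_{\va_l}\otimes u_{\va_k}$; see \cite{AK} and
\cite[\S8]{Kas02}. Its \emph{denominator} $d_{k,l}$ is the generator of the ideal of those
$g\in\cO$ for which $gR$ takes values in $W_z\otimes V$. We choose it to be a monic
polynomial with non-zero constant term. Divisibility always refers to $\cO$.

The following symmetry is well known; we include the argument.

\begin{lemma}\label{lem:sym}
We have $d_{k,l}=d_{l,k}$.
\end{lemma}

\begin{proof}
The automorphism $e_i\leftrightarrow f_i$, $K_i\mapsto K_i^{-1}$ of $U$ reverses the
coproduct. Twisting by it inverts $z$. It preserves $V$ and $W$ up to isomorphisms sending
$u_\mu$ to $u_{-\mu}$, by (a), (b) and $-1\in\Wf$. So it turns $R$ into an intertwiner from
$W_{z^{-1}}\otimes V$ to $V\otimes W_{z^{-1}}$. After rescaling $e_0$ and $f_0$, this is an
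intertwiner from $W\otimes V_z$ to $V_z\otimes W$. It is normalized, since applying the
operators $S_i$ ($i\in I_0$) shows that
$R(u_{-\va_k}\otimes u_{-\va_l})=u_{-\va_l}\otimes u_{-\va_k}$.
\end{proof}

\section{Braid operators on tensor products}

\subsection{Lusztig's operators.}
An integrable module is a direct sum of $i$-strings, that is, of simple modules over the
subalgebra generated by $e_i,f_i,K_i^{\pm1}$. Define $T_i$ on the string generated by a
vector $u$ with $e_iu=0$ by
$$T_if_i^{(a)}u=(-1)^aq_i^{-a(b+1)}f_i^{(b)}u\qquad
\bigl(a+b=\langle h_i,\operatorname{wt}u\rangle\bigr).$$
The operators $T_i^{\pm1}$ act on weights by $\s_i$, commute with homomorphisms and
preserve submodules. In a fundamental representation,
\begin{equation}\label{eq:Text}
T_i^{\varepsilon}u_\nu=(-q_i)^{-\varepsilon[-\varepsilon\langle h_i,\nu\rangle]_+}\,
u_{\s_i\nu}\qquad(\varepsilon=\pm1).
\end{equation}
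On a tensor product, Lusztig's formula reads
\begin{equation}\label{eq:Lus}
T_i=(T_i\otimes T_i)\Bigl(1+\sum_{a\ge1}b_a\,e_i^{a}\otimes f_i^{a}\Bigr)
\end{equation}
with certain scalars $b_a$. This is \cite[Propositions 5.2.2 and 5.3.4]{Lus}: our $T_i$ is
$T''_{i,1}$ for $(E_i,F_i,\tilde K_i,v_i)=(f_i,e_i,K_i,q_i^{-1})$.

For a set $F$ of weights of $V$, let $V_F$ be the sum of the corresponding weight spaces,
and let $\pi_F$ be the projection of $W_z\otimes V$ onto $W_z\otimes V_F$.

\begin{lemma}\label{lem:transport}
Let $\varepsilon=\pm1$, and suppose that $F+\varepsilon\bar\alpha_i$ contains no weight of
$V$. Then
$$T_i^\varepsilon=T_i^\varepsilon\otimes T_i^\varepsilon\ \text{ on }V_F\otimes W_z,\qquad
\pi_{\s_iF}\,T_i^\varepsilon=(T_i^\varepsilon\otimes T_i^\varepsilon)\,\pi_F\
\text{ on }W_z\otimes V.$$
\end{lemma}

\begin{proof}
If $\varepsilon=1$, then $e_iV_F=0$ and $f_iV$ has no component in $V_F$. So the terms with
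$a\ge1$ in \eqref{eq:Lus} contribute to neither identity. If $\varepsilon=-1$, apply this
case to $\s_iF$ and invert.
\end{proof}

\subsection{Generation by extremal vectors.}
The next statement is familiar from the Drinfeld presentation; compare \cite[\S4]{Chari}.
We give a proof that applies to all four types.

\begin{proposition}\label{prop:gen}
The vectors $u_\la\otimes u_\nu$ $(\nu\in\Wf\va_l)$ generate $V\otimes W_z$ over
$\cO\otimes U$.
\end{proposition}

\begin{proof}
Let $L$ be the submodule they generate. For $\mu\in\Wf\la$ put
$L_\mu=\{w\in W\mid u_\mu\otimes w\in L\}$, a subspace spanned by weight vectors. If
$\langle h_i,\mu\rangle\ge0$, then $e_iu_\mu=0$. Hence $L_\mu$ is stable under $e_i$, and
$L_{\s_i\mu}=T_iL_\mu$ by Lemma \ref{lem:transport}. If $\langle h_i,\mu\rangle\le0$, the
same holds with $f_i$ and $T_i^{-1}$. (The powers of $z$ that occur for $i=0$ are units.)
In particular, each $L_\mu$ contains all the $u_\nu$.

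Suppose that some $L_\mu$ differs from $W$. Let $\varrho$ be the greatest length of a
weight of $\bigoplus_\mu W/L_\mu$. Let $\mathcal E$ be the set of non-zero weight vectors
of $W^*$ whose weight has length $\varrho$ and which vanish on some $L_\mu$.

Take $\phi\in\mathcal E$ vanishing on $L_\mu$, take $i\in I$, and decompose $W$ into
$i$-strings. If a weight of length $\varrho$ occurs in the interior of a string, then both
ends of the string have longer weights. The ends therefore lie in $L_\mu$, and so does the
whole string. Thus $\phi$ is supported on ends of strings. It follows that $\phi$ is
$i$-extremal, and that $S_i\phi$ is proportional to both $\phi\circ T_i$ and
$\phi\circ T_i^{-1}$. One of these vanishes on $L_{\s_i\mu}$, so $S_i\phi\in\mathcal E$.

Hence $\phi$ is extremal. As $W^*$ is simple, Theorem \ref{thm:K} gives
$\varrho\ge|\va_l|$. So $\phi$ is supported on a line $\ko u_\nu\subset L_\mu$, a
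contradiction.

Therefore $L_\la=W$. The set $\{v\in V\mid v\otimes W_z\subset L\}$ is a submodule
containing $u_\la$, so it equals $V$.
\end{proof}

\section{Reduction to rank one}

In this section $F$ is the set of weights of $V$ on the line $\la+\R\alpha_k$. We
construct a second operator that, like $f_k$, lowers weights along this line.

\subsection{The operators $X$ and $Y$.}
Regard a real root $\bar\beta+m\delta$ as the affine function
$\xi\mapsto((\bar\beta,\xi)+m)/t$ on $\R^n$. The walls are then given by
$\xi_i\pm\xi_j\in\Z$, by $\xi_j\in\Z$, and in types $\Aev$ and $\Dn$ also by
$\xi_j\in\frac12+\Z$.

Start from a point with $\frac12>\xi_1\ge\dots\ge\xi_n\ge\xi_{n+1}:=0$, where
$\xi_k=\xi_{k+1}$ is the only equality. It lies on the wall of $\alpha_k$. Increase the
coordinate $\xi_k$ until the next parallel wall is reached. The moving point first enters
the fundamental alcove and then meets walls one at a time. Let $\beta_1,\dots,\beta_N$ be
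the roots of the walls crossed, and $\alpha'$ the root of the final wall, each chosen to be
positive before its wall is reached. The alcoves visited form a gallery, so there are
$i_1,\dots,i_N,i'\in I$ with
$$\beta_p=\s_{i_1}\cdots\s_{i_{p-1}}\alpha_{i_p},\qquad \alpha'=\w\alpha_{i'},\qquad
\w=\s_{i_1}\cdots\s_{i_N}.$$
The list of walls gives the following.
\begin{enumerate}
\item[(W1)] If $k<n$, then $\xi_k$ increases by $1$ and $\alpha'=t\delta-\alpha_k$. The
$\bar\beta_p$ are $\pm\ep_j-\ep_k$ ($j\ne k,k+1$) and $-\ep_{k+1}-\ep_k$, each once, and
the \emph{end roots}
$$-2\ep_k;\qquad -\ep_k,\,-2\ep_k;\qquad -\ep_k;\qquad -\ep_k,\,-\ep_k$$
in types $\Aodd$; $\Aev$; $\Bn$; $\Dn$ respectively.
\item[(W2)] If $k=n$ in type $\Aodd$ or $\Bn$, then $\xi_n$ goes from $0$ to $1$, and
$\alpha'=2\delta-\alpha_n$ or $\delta-\alpha_n$ respectively. The $\bar\beta_p$ are
$\pm\ep_j-\ep_n$ ($j<n$).
\item[(W3)] If $k=n$ in type $\Aev$ or $\Dn$, then $\xi_n$ goes from $0$ to $\frac12$, and
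$\alpha'=\frac12(\delta-\alpha_n)$ or $\delta-\alpha_n$ respectively. The $\bar\beta_p$ are
$\ep_j-\ep_n$ ($j<n$).
\end{enumerate}
Write $\alpha'=(m\delta-\alpha_k)/r$. Thus $r=1$, except that $r=2$ for $k=n$ in type
$\Aev$.

Put $\varepsilon_p=1$ if $\bar\beta_p=\ep_j-\ep_k$ with $j<k$, and $\varepsilon_p=-1$
otherwise. Then $\varepsilon_p\bar\beta_p$ is a non-negative combination of the $\alpha_i$
($i\in I_0$), and it is not proportional to $\alpha_k$. On any integrable module define
$$T=T_{i_N}^{\varepsilon_N}\cdots T_{i_1}^{\varepsilon_1},\qquad
X=T^{-1}e_{i'}T,\qquad Y=T^{-1}f_{i'}T,\qquad K=T^{-1}K_{i'}^{-1}T.$$
The operators $X$ and $Y$ have weights $\alpha'$ and $-\alpha'$, and $K$ acts on the weight
$\eta$ by $q^{(\alpha_k,\eta)/r}$. They commute with $R$. We write
$X^{(r)}=T^{-1}e_{i'}^{(r)}T$. For an extremal weight $\nu$, put
\begin{equation}\label{eq:theta}
\theta(\nu)=\prod_{p=1}^N
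(-q_{\beta_p})^{-\varepsilon_p[-\varepsilon_p\langle\beta_p^\vee,\nu\rangle]_+},
\qquad c(\nu)=\frac{\theta(\s_k\nu)}{\theta(\nu)}.
\end{equation}

\begin{lemma}\label{lem:XY}
\begin{enumerate}
\item[{\rm(a)}] On $V_F\otimes W_z$ the operators $X,Y,f_k$ act as
$$X\otimes K+1\otimes X,\qquad Y\otimes1+K^{-1}\otimes Y,\qquad
f_k\otimes1+K^r\otimes f_k.$$
On $W_z\otimes V$ they preserve $\ker\pi_F$, and they act on the quotient
$W_z\otimes V_F$ by the same formulas.
\item[{\rm(b)}] In $V$ we have $X^{(r)}u_\la=u_{\s_k\la}$. If $\nu\in\Wf\va_l$ and
$\langle h_k,\nu\rangle=1$, then in $W_z$ we have
$$X^{(r)}u_\nu=\zeta\,u_{\s_k\nu},\qquad\text{where }\ \zeta=z^m/c(\nu).$$
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The weights of $V$ lie in $\la-\sum_{i\in I_0}\R_{\ge0}\alpha_i$, so
$F+\varepsilon_p\bar\beta_p$ contains none of them. Hence Lemma \ref{lem:transport} applies
to each factor of $T$ in turn, the $p$-th time with the set
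$\s_{i_{p-1}}\cdots\s_{i_1}F$. With $F'=\w^{-1}F$ we get $T=T\otimes T$ on
$V_F\otimes W_z$, and $\pi_{F'}T=(T\otimes T)\pi_F$ on $W_z\otimes V$. Now $F'$ consists of
all weights of $V$ on a line parallel to $\bar\alpha_{i'}$. So $e_{i'}$ and $f_{i'}$
preserve $V_{F'}\otimes W_z$ and commute with $\pi_{F'}$. Conjugating their coproducts by
$T\otimes T$ gives the claim for $X$ and $Y$. For $f_k$ it is clear.

(b) By \eqref{eq:Text}, $Tu_\nu=\theta(\nu)u_{\w^{-1}\nu}$ in $W$. Since
$\langle h_{i'},\w^{-1}\nu\rangle=-r$, the operator $e_{i'}^{(r)}$ sends $u_{\w^{-1}\nu}$
to $u_{\w^{-1}\s_k\nu}$. Hence $X^{(r)}u_\nu=c(\nu)^{-1}u_{\s_k\nu}$ in $W$. In $W_z$ this
is multiplied by $z^m$, because $X^{(r)}$ has weight $m\delta-\alpha_k$. The same
calculation applies to $u_\la\in V$. There $\theta(\la)=\theta(\s_k\la)=1$, because $\la$
is dominant and both $\varepsilon_p\bar\beta_p$ and $\s_k(\varepsilon_p\bar\beta_p)$ are
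positive.
\end{proof}

\subsection{The constants $c(\nu)$.}
Put $\kappa'=-q^{1/2}$ in type $\Bn$ and $\kappa'=q^2$ in type $\Dn$.

\begin{lemma}\label{lem:c}
Let $\nu\in\Wf\va_l$ and $\langle h_k,\nu\rangle=1$. If $k<n$, put
$\sigma=\sum_{j<k}\nu_j$ and $\tau=\sum_{j>k+1}|\nu_j|$. Then
$$c(\nu)=\begin{cases}
(-Q)^{k-1-\sigma+\tau}&\text{if }(\nu_k,\nu_{k+1})=(1,0),\\
(p^*)^t(-Q)^{-k-1-\sigma-\tau}&\text{if }(\nu_k,\nu_{k+1})=(0,-1),\\
\kappa'(-Q)^{n-2-2\sigma}&\text{if }(\nu_k,\nu_{k+1})=(\frac12,-\frac12).
\end{cases}$$
If $k=n$, put $\omega=\sum_{j<n}(\nu_n-\nu_j)$. Then $c(\nu)=(-Q)^{2\omega}$ in case
{\rm(W2)}, and $c(\nu)=(-Q)^{\omega}$ in case {\rm(W3)}.
\end{lemma}

\begin{proof}
Let $k<n$. In \eqref{eq:theta} the root $-\ep_{k+1}-\ep_k$ contributes equally to
$\theta(\nu)$ and $\theta(\s_k\nu)$. The pair $\pm\ep_j-\ep_k$ contributes $(-Q)^{A_j}$ for
$j<k$ and $(-Q)^{B_j}$ for $j>k+1$, where
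$$A_j=[-\nu_j-\nu_k]_+-[\nu_k-\nu_j]_+,\qquad B_j=[-\nu_j-\nu_k]_++[\nu_j-\nu_k]_+.$$
An end root $-\ep_k$ contributes $(-q^{t/2})^{[-2\nu_k]_+}$, and an end root $-2\ep_k$
contributes $(-q^2)^{[-\nu_k]_+}$. The values are as follows.
$$\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|ccc|cc|}\hline
\nu_k&1&0&-1&\frac12&-\frac12\\ \hline
A_j&\nu_j-1&0&1-\nu_j&\nu_j-\frac12&\frac12-\nu_j\\
B_j&0&|\nu_j|&2&0&1\\
\text{end roots}&1&1&\kappa&1&\kappa'\\ \hline
\end{array}$$
Here $\kappa=-q^2,\,-q^3,\,q,\,q^4$ in types $\Aodd,\Aev,\Bn,\Dn$, so that
$\kappa Q^{2n-2}=(p^*)^t$ in every type. The reflection $\s_k$ lowers $\nu_k$ by $1$.
Comparing adjacent columns gives the three formulas.

Let $k=n$. Then $\nu_n\ge|\nu_j|$ for all $j$, and $\s_n$ changes the sign of $\nu_n$. The
roots $\ep_j-\ep_n$ together contribute $(-Q)^{-\omega}$ to $\theta(\nu)$ and $1$ to
$\theta(\s_n\nu)$. The roots $-\ep_j-\ep_n$, if present, contribute $1$ and $(-Q)^\omega$.
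\end{proof}

\subsection{The calculation in rank one.}
Let $\nu$ and $\zeta$ be as in Lemma \ref{lem:XY}(b), and define
\begin{equation}\label{eq:g}
\begin{aligned}
g_\nu&=\zeta-q_k^2,&g'_\nu&=q_k(\zeta-1)&&\text{if }r=1,\\
g_\nu&=(\zeta-q^2)(\zeta+q^3),\quad&g'_\nu&=q^2(\zeta-1)(\zeta+q)&&\text{if }r=2.
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:rankone}
There is a non-commutative polynomial $P$ in $X,Y,f_k$, with coefficients in $\cO$, such
that
$$P(u_\la\otimes u_\nu)=g_\nu\,u_\la\otimes u_{\s_k\nu},$$
and such that $u_{\s_k\nu}\otimes u_\la$ has coefficient $g'_\nu$ in
$P(u_\nu\otimes u_\la)$.
\end{proposition}

\begin{proof}
We compute with Lemma \ref{lem:XY}, working modulo $\ker\pi_F$ in $W_z\otimes V$. If $r=1$,
take $P=X-q_kf_k$. Then
\begin{align*}
P(u_\la\otimes u_\nu)&=(\zeta-q_k^2)\,u_\la\otimes u_{\s_k\nu},\\
P(u_\nu\otimes u_\la)&=q_k(\zeta-1)\,u_{\s_k\nu}\otimes u_\la
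+(1-q_k^2)\,u_\nu\otimes u_{\s_k\la}.
\end{align*}

Let $r=2$. Write $f=f_n$ and $[2]=q^{1/2}+q^{-1/2}$. Put $v_+=u_\la$, $v_0=Xv_+$ and
$v_-=X^{(2)}v_+=u_{\s_n\la}$. Put $w_+=u_\nu$, $w_0=Xw_+$ and
$w_-=X^{(2)}w_+=\zeta u_{\s_n\nu}$. Each triple is a string for $X$ and $Y$:
$$Xv_0=[2]v_-,\qquad Yv_-=v_0,\qquad Yv_0=[2]v_+,\qquad Xv_-=Yv_+=0,$$
and likewise for $w$. The operator $K$ acts on each triple by $q,1,q^{-1}$. We have
$fv_+=v_-$ and $fw_+=\zeta^{-1}w_-$. The other four vectors are killed by $f$, since no
weight has a coordinate less than $-1$. Set
$$P_1=X-qYf,\qquad P_2=X-Yf+q^2fY.$$
Omitting the tensor signs, we find
\begin{align*}
P_1(v_+w_+)&=(qv_0w_++v_+w_0)-q(v_0w_++q\zeta^{-1}v_+w_0)
=(1-q^2\zeta^{-1})\,v_+w_0,\\
P_2(v_+w_0)&=(v_0w_0+[2]v_+w_-)-(v_0w_0+q[2]v_-w_+)\\
&\qquad+q[2](v_-w_++q^2\zeta^{-1}v_+w_-)=[2](1+q^3\zeta^{-1})\,v_+w_-,\\
P_1(w_+v_+)&=q(1-\zeta^{-1})\,w_0v_++(1-q^2)\,w_+v_0.
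\end{align*}
The coefficient of $w_-v_+$ is $q[2]-0+q^2[2]\zeta^{-1}$ in $P_2(w_0v_+)$, and it is
$0-q[2]\zeta^{-1}+q[2]\zeta^{-1}=0$ in $P_2(w_+v_0)$. Hence $P=\zeta[2]^{-1}P_2P_1$ has the
required properties.
\end{proof}

\section{The denominators}

\subsection{The recursion.}
For $\nu\in\Wf\va_l$, let $D(\nu)$ generate the ideal of those $g\in\cO$ with
$gR(u_\la\otimes u_\nu)\in W_z\otimes V$. Let $\gamma(\nu)$ be the coefficient of
$u_\nu\otimes u_\la$ in $R(u_\la\otimes u_\nu)$. We may take $D(\va_l)=1$, and
$\gamma(\va_l)=1$.

\begin{proposition}\label{prop:rec}
\begin{enumerate}
\item[{\rm(a)}] The polynomial $d_{k,l}$ is the least common multiple of the $D(\nu)$. In
particular it is divisible by the denominator of every $\gamma(\nu)$.
\item[{\rm(b)}] Both $D(\nu)$ and $\gamma(\nu)$ are unchanged by the group
$\mathsf W_\la=\langle\s_i\mid i\in I_0,\ i\ne k\rangle$.
\item[{\rm(c)}] If $\langle h_k,\nu\rangle=1$, then
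$$D(\s_k\nu)\ \text{ divides }\ g_\nu D(\nu),\qquad
\gamma(\s_k\nu)=\frac{g'_\nu}{g_\nu}\,\gamma(\nu).$$
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) follows from Proposition \ref{prop:gen}.

For (b), let $i\in I_0\setminus\{k\}$. Neither of $\la\pm\alpha_i$ is a weight of $V$. So
$S_i(u_\la\otimes u_\nu)=u_\la\otimes u_{\s_i\nu}$ and
$S_i(u_\nu\otimes u_\la)=u_{\s_i\nu}\otimes u_\la$, and $e_i,f_i$ commute with both $R$ and
$\pi_{\{\la\}}$.

For (c), Proposition \ref{prop:rankone} gives
\begin{equation}\label{eq:key}
g_\nu\,R(u_\la\otimes u_{\s_k\nu})=P\,R(u_\la\otimes u_\nu).
\end{equation}
Since $P$ preserves $W_z\otimes V$, the divisibility follows. Next, $\nu+x\alpha_k$ is
longer than $\nu$ for $x>0$, so it is not a weight of $W$. Therefore
$\pi_FR(u_\la\otimes u_\nu)=\gamma(\nu)\,u_\nu\otimes u_\la$. As $P$ preserves $\ker\pi_F$,
comparing the coefficients of $u_{\s_k\nu}\otimes u_\la$ in \eqref{eq:key} gives
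$g_\nu\gamma(\s_k\nu)=g'_\nu\gamma(\nu)$.
\end{proof}

The group $\mathsf W_\la$ permutes the first $k$ coordinates, and acts on the others by
signed permutations. We write $Z=z^t$. For $k<n$ we have $r=1$, $m=t$ and $q_k=Q$. In that
case $g_\nu$ is a constant multiple of $Z-Q^2c(\nu)$, and
\begin{equation}\label{eq:step}
\frac{g'_\nu}{g_\nu}=Q\,\frac{Z-c(\nu)}{Z-Q^2c(\nu)}.
\end{equation}

\subsection{Representations other than the spin representation.}

\begin{theorem}\label{thm:main}
Suppose that neither $V(\va_k)$ nor $V(\va_l)$ is a spin representation. Then
$$d_{k,l}(z)=\prod_{s=1}^{\min(k,l)}\bigl(z^t-(-q^t)^{|k-l|+2s}\bigr)
\bigl(z^t-(p^*)^t(-q^t)^{2s-k-l}\bigr).$$
\end{theorem}

\begin{proof}
By Lemma \ref{lem:sym} we may assume $l\le k$. Put
$$x_s=(-Q)^{k-l+2s},\qquad y_s=(p^*)^t(-Q)^{2s-k-l},\qquad
\Phi=\prod_{s=1}^l(Z-x_s)(Z-y_s).$$
Give $\nu\in\Wf\va_l$ the label $(a,b)$ if exactly $l-a$ of $\nu_1,\dots,\nu_k$ equal $1$
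and exactly $b$ of them equal $-1$. Then $a-b$ of the remaining coordinates are non-zero.
The labels classify the $\mathsf W_\la$-orbits. Those that occur are given by
$$0\le b\le a\le l,\qquad a-b\le n-k,$$
and $\va_l$ has label $(0,0)$.

Let $k<n$. If $(a,b)$ and $(a+1,b)$ both occur, then $\s_k$ takes a weight with the first
label and $(\nu_k,\nu_{k+1})=(1,0)$ to a weight with the second. Here $\sigma=l-a-b-1$ and
$\tau=a-b$, so $c(\nu)=x_a$ by Lemma \ref{lem:c}. Similarly we pass from $(a,b)$ to
$(a,b+1)$ with $(\nu_k,\nu_{k+1})=(0,-1)$. Here $\sigma=l-a-b$ and $\tau=a-b-1$, so
$c(\nu)=y_b$. By \eqref{eq:step}, the fractions $g'_\nu/g_\nu$ for these steps are
$$Q\,\frac{Z-x_a}{Z-x_{a+1}}\qquad\text{and}\qquad Q\,\frac{Z-y_b}{Z-y_{b+1}}.$$

Let $k=n$, so that $a=b$. We pass from $(a,a)$ to $(a+1,a+1)$ with $\nu_n=1$ and
$\omega=n-l+2a$. In type $\Aodd$ we have $\zeta=z^2/x_a^2$, $q_n=q^2$ and $y_s=-x_s$. In
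type $\Aev$ we have $\zeta=z/x_a$ and $y_s=-qx_s$. In both types \eqref{eq:g} gives
$$\frac{g'_\nu}{g_\nu}=Q^2\,\frac{(Z-x_a)(Z-y_a)}{(Z-x_{a+1})(Z-y_{a+1})},$$
and $g_\nu$ is a constant multiple of the displayed denominator.

Every label is reached from $(0,0)$ by such steps: go first to $(b,b)$, and then increase
$a$. Proposition \ref{prop:rec} now shows that $D(a,b)$ divides
$\prod_{s=1}^a(Z-x_s)\prod_{s=1}^b(Z-y_s)$, so that $d_{k,l}$ divides $\Phi$. It also shows
that
\begin{equation}\label{eq:gamma}
\gamma(a,b)=Q^{a+b}\,\frac{(Z-x_0)(Z-y_0)}{(Z-x_a)(Z-y_b)}.
\end{equation}

It remains to find each root of $\Phi$, with its multiplicity, among the poles of
\eqref{eq:gamma}. In types $\Aodd$, $\Aev$ and $\Bn$, the number $p^*$ is not an even power
of $q$, so no $x_a$ equals a $y_b$. The roots of $\Phi$ are then simple, and $\gamma(s,s)$
has poles at $x_s$ and $y_s$ for $1\le s\le l$.

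In type $\Dn$ we have $y_s=x_{s+n-k}$. A root $x_s$ of $\Phi$ with $s\le n-k$ is simple and
has $1\le s\le l$. It is a pole of $\gamma(s,0)=Q^s(Z-x_0)/(Z-x_s)$. A root $x_s$ with
$s>n-k$ equals $y_b$, where $b=s-(n-k)$. It is double if $s\le l$ and simple otherwise. The
label $(\min(s,l),b)$ occurs, and by \eqref{eq:gamma} the corresponding $\gamma$ has a pole
of exactly this order at $x_s$. Hence $\Phi$ divides $d_{k,l}$ in all cases.
\end{proof}

\subsection{The spin representation.}

\begin{theorem}\label{thm:spin}
Let $k<n$. In type $\Bn$,
$$d_{k,n}(z)=\prod_{s=1}^{k}\bigl(z-(-1)^{n+k}q^{\,n-k+2s-1/2}\bigr),\qquad
d_{n,n}(z)=\prod_{s=1}^n\bigl(z-q^{2s-1}\bigr).$$
In type $\Dn$,
$$d_{k,n}(z)=\prod_{s=1}^{k}\bigl(z^2+(-q^2)^{n-k+2s}\bigr),\qquad
d_{n,n}(z)=\prod_{s=1}^n\bigl(z+(-q^2)^s\bigr).$$
\end{theorem}

\begin{proof}
Take $l=n$ and any $k\le n$. The $\mathsf W_\la$-orbit of $\nu$ is determined by the number
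$b\in\{0,\dots,k\}$ of negative entries among $\nu_1,\dots,\nu_k$. For $b<k$, the
reflection $\s_k$ takes a suitable representative of the orbit $b$ into the orbit $b+1$.

Let $k<n$. The representative has $(\nu_k,\nu_{k+1})=(\frac12,-\frac12)$ and
$\sigma=\frac{k-1}2-b$. So $c(\nu)$ equals $c_b:=\kappa'(-Q)^{n-k-1+2b}$, and
$Q^2c_b=c_{b+1}$. By \eqref{eq:step} and Proposition \ref{prop:rec}, $d_{k,n}$ divides
$\prod_{s=1}^k(Z-c_s)$ and
$$\gamma(b)=Q^b\,\frac{Z-c_0}{Z-c_b}.$$
The $c_s$ are distinct, so $d_{k,n}=\prod_{s=1}^k(Z-c_s)$. This is the stated formula in
both types.

Let $k=n$. The representative has $\nu_n=\frac12$ and $\omega=b$. So $c(\nu)$ equals
$c_b:=q^{2b}$ in type $\Bn$ and $c_b:=(-q^2)^b$ in type $\Dn$. As $m=r=1$ and $q_n^2=Q$,
the polynomial $d_{n,n}$ divides $\prod_{b=0}^{n-1}(z-Qc_b)$, and
$$\gamma(n)=q_n^{\,n}\prod_{b=0}^{n-1}\frac{z-c_b}{z-Qc_b}.$$
No $c_b$ equals a $Qc_{b'}$, so nothing cancels and
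$d_{n,n}=\prod_{b=0}^{n-1}(z-Qc_b)$.
\end{proof}

Theorems \ref{thm:main} and \ref{thm:spin}, with Lemma \ref{lem:sym}, prove the theorem
stated in the introduction.

\begin{remark}
The proofs show that all poles are simple in types $\Aodd$, $\Aev$ and $\Bn$. In type $\Dn$
the multiple poles are double. They occur exactly for $k,l<n$, at the points
$z^2=(-q^2)^s$ with
$$2n+2-k-l\le s\le k+l,\qquad s\equiv k+l\pmod 2.$$
For $l\le k$, each of them is already a double pole of a single matrix coefficient
\eqref{eq:gamma}.
\end{remark}

\appendix
\section{Summary of the formulas}

In the table, $s$ runs from $1$ to $\min(k,l)$, and $d_{k,l}=d_{l,k}$.
$$\renewcommand{\arraystretch}{1.5}
\begin{array}{|c|c|l|}\hline
\g&k,l&d_{k,l}(z)\\ \hline
\Aodd&k,l\le n&\prod_s(z-(-q)^{|k-l|+2s})(z+(-q)^{2n-k-l+2s})\\ \hline
\Aev&k,l\le n&\prod_s(z-(-q)^{|k-l|+2s})(z-(-q)^{2n+1-k-l+2s})\\ \hline
\Bn&k,l<n&\prod_s(z-(-q)^{|k-l|+2s})(z+(-q)^{2n-1-k-l+2s})\\
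&k<l=n&\prod_s(z-(-1)^{n+k}q^{\,n-k+2s-1/2})\\
&k=l=n&\prod_s(z-q^{2s-1})\\ \hline
\Dn&k,l<n&\prod_s(z^2-(-q^2)^{|k-l|+2s})(z^2-(-q^2)^{2n-k-l+2s})\\
&k<l=n&\prod_s(z^2+(-q^2)^{n-k+2s})\\
&k=l=n&\prod_s(z+(-q^2)^{s})\\ \hline
\end{array}$$

\begin{thebibliography}{99}

\bibitem{AK} T. Akasaka and M. Kashiwara,
\emph{Finite-dimensional representations of quantum affine algebras},
Publ. Res. Inst. Math. Sci. \textbf{33} (1997), 839--867.

\bibitem{Beck} J. Beck,
\emph{Braid group action and quantum affine algebras},
Comm. Math. Phys. \textbf{165} (1994), 555--568.

\bibitem{CFM} P. Cao, R. Fujita and K. Murakami,
\emph{Partial $F$-invariants and cluster categorifications}, arXiv:2609.08781.

\bibitem{Chari} V. Chari,
\emph{Braid group actions and tensor products},
Int. Math. Res. Not. (2002), no.~7, 357--382.

\bibitem{DO} E. Date and M. Okado,
\emph{Calculation of excitation spectra of the spin model related with the vector
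representation of the quantized affine algebra of type $A_n^{(1)}$},
Internat. J. Modern Phys. A \textbf{9} (1994), 399--417.

\bibitem{FM} E. Frenkel and E. Mukhin,
\emph{Combinatorics of $q$-characters of finite-dimensional representations of quantum
affine algebras}, Comm. Math. Phys. \textbf{216} (2001), 23--57.

\bibitem{FWW} N. Friesen, A. Weekes and C. Wendlandt,
\emph{Braid group actions, Baxter polynomials, and affine quantum groups},
arXiv:2401.06402.

\bibitem{Fuj} R. Fujita,
\emph{Graded quiver varieties and singularities of normalized $R$-matrices for fundamental
modules}, arXiv:1911.12693.

\bibitem{GW} S. Gautam and C. Wendlandt,
\emph{Poles of finite-dimensional representations of Yangians}, arXiv:2009.06427.

\bibitem{Kac} V. G. Kac,
\emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.

\bibitem{KKK1} S.-J. Kang, M. Kashiwara and M. Kim,
\emph{Symmetric quiver Hecke algebras and $R$-matrices of quantum affine algebras},
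Invent. Math. \textbf{211} (2018), 591--685.

\bibitem{KKK2} S.-J. Kang, M. Kashiwara and M. Kim,
\emph{Symmetric quiver Hecke algebras and $R$-matrices of quantum affine algebras, II},
Duke Math. J. \textbf{164} (2015), 1549--1602.

\bibitem{KMN} S.-J. Kang, M. Kashiwara, K. C. Misra, T. Miwa, T. Nakashima and
A. Nakayashiki, \emph{Perfect crystals of quantum affine Lie algebras},
Duke Math. J. \textbf{68} (1992), 499--607.

\bibitem{Kas94} M. Kashiwara,
\emph{Crystal bases of modified quantized enveloping algebra},
Duke Math. J. \textbf{73} (1994), 383--413.

\bibitem{Kas02} M. Kashiwara,
\emph{On level-zero representations of quantized affine algebras},
Duke Math. J. \textbf{112} (2002), 117--175.

\bibitem{Lus} G. Lusztig,
\emph{Introduction to quantum groups}, Progr. Math. \textbf{110}, Birkh\"auser, 1993.

\bibitem{Oh} S.-j. Oh,
\emph{The denominators of normalized $R$-matrices of types $A_{2n-1}^{(2)}$,
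$A_{2n}^{(2)}$, $B_n^{(1)}$ and $D_{n+1}^{(2)}$},
Publ. Res. Inst. Math. Sci. \textbf{51} (2015), 709--744; arXiv:1404.6715.

\bibitem{Okado} M. Okado,
\emph{Quantum $R$ matrices related to the spin representations of $B_n$ and $D_n$},
Comm. Math. Phys. \textbf{134} (1990), 467--486.

\end{thebibliography}

\end{document}
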